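\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pcf}{\mathrm{pcf}\,}
\newcommand{\cf}{\mathrm{cf}\,}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Col}{\mathrm{Col}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the cardinals that witness properness\footnote{AMS subject
classification 03E40, 03E04, 03E05}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We construct, in ZFC, a forcing $P$ that preserves all stationary subsets
of $[\,|P|\,]^\omega$ and is not proper. We determine the singular strong
limit cardinals that can be the size of such a forcing, and show that
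consistently there is none of size less than $\beth_{\omega_1}$.
\end{abstract}

\section{Introduction}

We study the least cardinal at which a forcing fails to be proper. Say
that $P$ is {\sl proper at} $\mu$ if it preserves all stationary subsets of
$[\mu]^\omega$. Shelah \cite{ShP} showed that $P$ is proper as soon as it
is proper at $2^{|P|}$. We consider the question whether $2^{|P|}$ can be
replaced by $|P|$:
\begin{equation}\label{Q}
\hbox{if $P$ has size $\lambda$ and is proper at $\lambda$, must $P$ be
proper?}
\end{equation}

For $\lambda=\aleph_1$ this is independent. Foreman, Magidor and Shelah
\cite{FMSh} proved that under Martin's Maximum every forcing that preserves
stationary subsets of $\omega_1$ is semiproper, and semiproper forcings of
size $\aleph_1$ are proper. On the other hand, Sakai \cite{Sa} showed that a
counterexample of size $\aleph_1$ is consistent. As far as we know, it has
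been open whether ZFC provides a counterexample of any size, or whether
large cardinals can make the answer positive for all $\lambda$ at once.

We show that ZFC provides one. The answers to (\ref{Q}) are as follows:
$$
\begin{array}{l|l}
\lambda&\hbox{answer}\\ \hline
\hbox{strong limit, }\omega<\cf\lambda<\lambda&\hbox{no, in ZFC}\\
\hbox{strong limit, }\omega=\cf\lambda<\lambda&\hbox{yes, in ZFC}\\
\hbox{regular}&\hbox{yes, after collapsing a measurable to }\lambda^+
\end{array}
$$
$$\hbox{\rm Fig.\ }1.1$$
The first line is the main result (Theorem \ref{main} and its corollaries).
The counterexample adds no countable sets of ordinals, and it destroys a
stationary subset of $[\lambda^+]^\omega$. In fact, for these $\lambda$ no
cardinal less than $2^\lambda$ can replace Shelah's bound. The smallest of
our examples has size $\beth_{\omega_1}$. We use the other two lines, which
are much easier, to show that ZFC does not provide a smaller one, assuming
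the consistency of uncountably many measurable cardinals.

Our forcing is a modification of the forcing that shoots a continuous
$\omega_1$--chain through a stationary set. Feng and Jech \cite{FJ2}
determined when that forcing preserves stationary subsets of $\omega_1$,
and Feng, Jech and Zapletal \cite{FJZ} determined when it is semiproper. As
in \cite{FJ1} and \cite{FJZ}, the difference between the two preservation
properties comes from a stationary set that does not reflect. Here we have
to find such a set in ZFC, and destroy it with only $\lambda$ conditions.
The set is obtained from a game of the kind used by Veli\v ckovi\'c
\cite{V}. The idea of keeping the characteristic function of a countable set
below a member of a scale is close to the proofs of the Singular Cardinal
Hypothesis from reflection by Shelah \cite{ShR} and by Sakai and
Veli\v ckovi\'c \cite{SV}. The pcf theory that we use is due to Shelah
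\cite{ShC}.

\section{Definitions}

For an uncountable set $K$, $[K]^\omega$ is the space of countable subsets
of $K$. Its club filter is generated by the sets $C_F$ of all nonempty
$x\in[K]^\omega$ closed under $F$, where $F:K^{<\omega}\to K$. If
$K\subset K'$, then the projection $\{x\cap K\mid x\in S\}$ of a stationary
$S\subset[K']^\omega$ is stationary, and so is the lifting
$\{x\in[K']^\omega\mid x\cap K\in S\}$ of a stationary
$S\subset[K]^\omega$.

\begin{definition}
Let $\mu$ be an uncountable cardinal. A forcing $P$ is {\sl proper at} $\mu$
if every stationary subset of $[\mu]^\omega$ remains stationary in every
generic extension by $P$. It is {\sl proper} if it is proper at every $\mu$.
\end{definition}

By lifting and projecting, a forcing that is proper at $\mu$ is proper at
all smaller uncountable cardinals.

\begin{definition}
A condition $q\in P$ is {\sl generic} for a countable set $x$ if for every
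antichain $A\in x$ of $P$, all elements of $A$ that are compatible with $q$
belong to $x$.
\end{definition}

For an elementary submodel that contains $P$, this is the usual notion. If
$P\subset K$ and $p\in P$, we let
\begin{equation}
S(K,p)=\{x\in[K]^\omega\mid\hbox{no $q\le p$ is generic for $x$}\}.
\end{equation}
A forcing $P$ whose conditions are ordinals less than $\lambda$ has all its
antichains in $H_{\lambda^+}$. Thus Shelah's characterization of properness
\cite[Chapter III]{ShP} takes the following form:
\begin{equation}\label{char}
\hbox{$P$ is proper iff $S(H_{\lambda^+},p)$ is nonstationary for every
$p\in P$.}
\end{equation}
We shall need the local version of one direction.

\begin{lemma}\label{local}
If $S(K,p)$ is stationary for some $p$, then $P$ is not proper at $|K|$.
\end{lemma}

\begin{proof}
Let $G$ be generic with $p\in G$. In $V[G]$, consider the club $C$ of all
$x\in[K]^\omega$ such that $A\cap G\subset x$ for every antichain $A\in x$.
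If $x\in C\cap V$, then some $q\le p$ forces $x\in\dot C$, and this $q$ is
generic for $x$. Hence $C$ is disjoint from $S(K,p)$.
\end{proof}

Let $\lambda$ be a singular cardinal of cofinality $\theta$. A {\sl scale of
length $\nu$ in $\lambda$}, where $\nu$ is regular, consists of an
increasing sequence $\langle\lambda_i\mid i<\theta\rangle$ of regular
cardinals with limit $\lambda$, and a sequence
$\langle h_\eta\mid\eta<\nu\rangle$ that is increasing and cofinal in
$\prod_{i<\theta}\lambda_i$ under eventual domination. Then $\nu>\lambda$,
and any family of fewer than $\nu$ functions in the product is eventually
dominated by a single $h_\eta$. The restriction of a scale to an unbounded
subset of $\theta$ is again a scale. Every singular $\lambda$ carries a scale
of length $\lambda^+$ \cite[Chapter II]{ShC}.

We also use the following facts from pcf theory; see \cite{ShC} or
\cite[Chapter 24]{J}. Let $A$ be a countable set of regular cardinals with
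$2^{2^{\aleph_0}}<\min A$. Let $C=\pcf A$, so that $|C|\le2^{\aleph_0}$.
\begin{itemize}
\item[(P1)] For $X,Y\subset C$ we have $X\subset\pcf X\subset C$,
$\pcf(X\cup Y)=\pcf X\cup\pcf Y$ and $\pcf\pcf X=\pcf X$. If $X$ is
nonempty then $\pcf X$ has a largest element, and if $X$ is finite then
$\pcf X=X$.
\item[(P2)] If $\kappa=\max C$, then $\prod A$ has an increasing cofinal
sequence of length $\kappa$ modulo the ideal
$\{X\subset A\mid\kappa\notin\pcf X\}$.
\item[(P3)] (Transitive generators.) There are sets $b_\pi\subset C$,
$\pi\in C$, such that $\max\pcf b_\pi=\pi$, $\pi\notin\pcf(C-b_\pi)$, and
$b_\pi\subset b_{\pi'}$ whenever $\pi\in b_{\pi'}$. Every $X\subset C$ is
covered by finitely many $b_\pi$ with $\pi\in\pcf X$.
\item[(P4)] (Localization.) If $X\subset C$ and $\pi\in\pcf X$, then
$\pi\in\pcf W$ for some countable $W\subset X$.
\end{itemize}

\section{Thick sets and tight sets}

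In this section and the next, $\lambda$ is a singular strong limit cardinal
of uncountable cofinality $\theta$, and
$\langle\lambda_i\mid i<\theta\rangle$, $\langle h_\eta\mid\eta<\nu\rangle$
is a scale in $\lambda$. Let $\mu_i$ be the maximum of $\theta$ and
$\sup_{j<i}\lambda_j$. After passing to a subsequence we may assume that
\begin{equation}\label{growth}
\lambda_i>2^{2^{\mu_i}}\qquad(i<\theta).
\end{equation}
Let $\rho=2^\theta$; thus $\theta<\rho<\lambda_0$. For a countable
$u\subset\lambda$ we let $\chi_u(i)=\sup(u\cap\lambda_i)$. We identify a
countable set $A\subset\theta$ with $\{\lambda_i\mid i\in A\}$ when we speak
of $\pcf A$, and we let $\max\pcf\emptyset=0$.

A {\sl block sequence} is a function $e$ on $\theta$ such that each $e(i)$
is a nonempty countable subset of $\theta-i$. We fix an enumeration
$\langle e_\gamma\mid\gamma<\rho\rangle$ of all block sequences.

\begin{definition}
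A countable set $s\subset\rho$ is a {\sl trace} if the set
$a_s=s\cap\theta$ is nonempty and has no largest element, and
$e_\gamma(i)\subset s$ for all $\gamma\in s$ and $i\in a_s$.

A set $A\subset a_s$ is $s$--{\sl thick} if for all $\gamma\in s$ and
$j\in a_s$ there is some $i\in a_s$ such that $i\ge j$ and
$e_\gamma(i)\subset A$.
\end{definition}

There are at most $\rho$ traces, and $x\cap\rho$ is a trace for club many
$x\in[\nu]^\omega$. The set $a_s$ itself is $s$--thick, and every $s$--thick
set is unbounded in $a_s$.

The sets that are not thick need not form an ideal. We obtain an ideal of
such sets by minimizing the cofinality of the product. For each trace $s$
let
\begin{equation}
\kappa_s=\min\{\max\pcf A\mid A\hbox{ is $s$--thick}\},
\end{equation}
fix an $s$--thick set $B_s$ with $\max\pcf B_s=\kappa_s$, and let
\begin{equation}
J_s=\{A\subset a_s\mid\max\pcf A<\kappa_s\}.
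\end{equation}
Then $J_s$ is an ideal that contains no $s$--thick set. The regular cardinal
$\kappa_s$ is greater than $\sup_{i\in a_s}\lambda_i$. Moreover $J_s$
contains every bounded subset of $a_s$: if $A\subset i$ and $i\in a_s$, then
$\max\pcf A\le\mu_i^{\aleph_0}<\lambda_i$.

For ordinal functions $f$ and $g$ we write
$$f<_sg\quad\hbox{iff}\quad\{i\in B_s\mid f(i)\ge g(i)\}\in J_s.$$
Here, and below, a partial function is given the value $0$ outside its
domain. By (P2) we can fix a sequence
$\langle g^s_\varepsilon\mid\varepsilon<\kappa_s\rangle$ that is
$<_s$--increasing and $<_s$--cofinal in $\prod_{i\in B_s}\lambda_i$.

\begin{lemma}\label{star}
For every $H\in\prod_{i<\theta}\lambda_i$ there is some
$H^*\in\prod_{i<\theta}\lambda_i$ with the following property. If
$u\in[\lambda]^\omega$, $s=u\cap\rho$ is a trace, and $H^*(i)\in u$ for all
$i\in a_s$, then $H<_sg^s_\varepsilon<_s\chi_u$ for some
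$\varepsilon<\kappa_s$.
\end{lemma}

\begin{proof}
For each trace $s$ choose $\varepsilon_s$ with $H<_sg^s_{\varepsilon_s}$.
Since $\rho<\lambda_i$, we can choose $H^*(i)<\lambda_i$ greater than
$g^s_{\varepsilon_s}(i)$ for all traces $s$ such that $i\in B_s$.
\end{proof}

The next lemma is the only place where (P3) and (P4) are used. It is the pcf
form of the theorem of Arhangel'skii and Bella \cite{AB} that a countably
compact regular space of countable tightness has countable fan tightness,
and we follow their argument.

\begin{lemma}\label{fan}
Let $s$ be a trace and let $A_0\supset A_1\supset\cdots$ be subsets of $B_s$
that are not in $J_s$. There is a set $X\subset B_s$ such that
$X\notin J_s$ and $X-A_n$ is finite for every $n$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_s$, $C=\pcf B_s$ and
$\lambda^*=\sup_{i\in a_s}\lambda_i$. A subset of $B_s$ is not in $J_s$ just
in case $\kappa$ belongs to its pcf. Call $X\subset B_s$ a {\sl diagonal} if
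$X-A_n$ is finite for every $n$, and let
$$Y=\{\pi\in C\mid\pi>\lambda^*\hbox{ and }\pi\in\pcf X
\hbox{ for some diagonal }X\}.$$

We claim that $\kappa\in\pcf Y$. If not, then $Y$ is covered by a finite
union $E$ of generators $b_\pi$ with $\pi<\kappa$. As $\kappa\notin\pcf E$,
none of the sets $A_n-E$ is in $J_s$, and so each of them is unbounded in
$a_s$. Choose one element from each $A_n-E$ so that the resulting set $X$ is
unbounded in $a_s$. Then $X$ is a diagonal, and $\pi=\max\pcf X$ is greater
than $\lambda^*$. Hence $\pi\in Y\subset E$, and by transitivity
$b_\pi\subset E$. Thus $X\subset C-b_\pi$, contrary to $\pi\in\pcf X$.

By localization there are $\pi_j\in Y$, $j<\omega$, such that
$\kappa\in\pcf\{\pi_j\mid j<\omega\}$. Let $X_j$ be a diagonal with
$\pi_j\in\pcf X_j$, and let
$$X=\bigcup_{j<\omega}(X_j\cap A_j).$$
This is a diagonal, because $X-A_n\subset\bigcup_{j<n}(X_j-A_n)$. Since
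$X_j-A_j$ is finite and $\pi_j>\lambda^*$, we have
$\pi_j\in\pcf(X_j\cap A_j)\subset\pcf X$. Therefore
$\kappa\in\pcf\pcf X=\pcf X$.
\end{proof}

\begin{definition}
A set $x\in[\nu]^\omega$ is {\sl tight} if $s=x\cap\rho$ is a trace and for
every $\varepsilon<\kappa_s$ such that
$g^s_\varepsilon<_s\chi_{x\cap\lambda}$ there is some $\eta\in x$ with
$g^s_\varepsilon<_sh_\eta$. We let $T$ be the set of all tight
$x\in[\nu]^\omega$.
\end{definition}

\begin{example}
Let $\lambda\le\gamma<\nu$. Choose $H$ and ordinals $j_\eta<\theta$,
$\eta<\gamma$, so that $h_\eta(i)<H(i)$ for all $i\ge j_\eta$. Let
$x\in[\gamma]^\omega$ be closed under $\eta\mapsto j_\eta$ and under $H^*$,
and such that $s=x\cap\rho$ is a trace. For some $\varepsilon$ we have
$h_\eta<_sH<_sg^s_\varepsilon<_s\chi_{x\cap\lambda}$ for all $\eta\in x$,
and so $x$ is not tight. Hence $T\cap[\gamma]^\omega$ is nonstationary.
\end{example}

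Thus $T$ does not reflect at any ordinal between $\lambda$ and $\nu$.
Nevertheless, we have

\begin{theorem}\label{stat}
$T$ is stationary in $[\nu]^\omega$.
\end{theorem}

\begin{proof}
Let $F:\nu^{<\omega}\to\nu$; we shall find a tight $x\in C_F$. We may assume
that $x\cap\rho$ is a trace for every $x\in C_F$. Let $\cl$ denote the
closure under $F$.

For each trace $s$ we consider the following game $\mathcal G_s$. In round
$n$, player I chooses a function $f_n\in\prod_{i\in a_s}\lambda_i$ and an
ordinal $k_n\in a_s$ with $k_n>k_{n-1}$ (where $k_{-1}=0$). Player II then
chooses an ordinal $\eta_n<\nu$ such that
\begin{equation}\label{legal}
f_n(i)<h_{\eta_n}(i)\quad\hbox{for all sufficiently large }i\in a_s,
\end{equation}
and an ordinal $\beta_i<\lambda_i$ for each $i\in a_s$ with
$k_{n-1}\le i<k_n$. Player II wins if she can always move and the set
$x=\cl(s\cup\{\eta_n\mid n<\omega\})$ satisfies
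\begin{equation}\label{win}
x\cap\rho=s,\quad\hbox{and}\quad x\cap\lambda_i\subset\beta_i
\hbox{ whenever $\beta_i$ has been played.}
\end{equation}
If II loses then she has lost after finitely many rounds, so the game is
determined.

We first show that II has a winning strategy for some $s$. Assume that for
every trace $s$, player I has a winning strategy $\sigma_s$. We construct
ordinals $\eta_n<\nu$ and $j_n<\theta$ by induction on $n$.

Given $\eta_0,\dots,\eta_{n-1}$ and $i<\theta$, consider all pairs
consisting of a trace $s$ with $i\in a_s$ and a position of $\mathcal G_s$
after $n$ rounds in which I has followed $\sigma_s$, II has played
$\eta_0,\dots,\eta_{n-1}$, and $k_{n-1}\le i$. Such a pair is determined by
$s$ and by the ordinals $\beta_j$ that have been played, and these form a
countable partial function from $i$ into $\mu_i$. So there are at most
$\rho\cdot\mu_i^{\aleph_0}<\lambda_i$ such pairs. Let
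$\Phi_n(i)<\lambda_i$ be the supremum of the values $f_n(i)$ with which
$\sigma_s$ responds to these positions. Choose $\eta_n$ and $j_n$ so that
$\Phi_n(i)<h_{\eta_n}(i)$ for all $i\ge j_n$.

Now let $x=\cl\{\eta_n,j_n\mid n<\omega\}$ and $s=x\cap\rho$. Then $s$ is a
trace, each $j_n$ is in $a_s$, and $x=\cl(s\cup\{\eta_n\mid n<\omega\})$.
Let II play against $\sigma_s$ the ordinals $\eta_n$ and
$\beta_i=\sup(x\cap\lambda_i)+1$. For $i\in a_s$ with
$i\ge\max(j_n,k_{n-1})$ we have $f_n(i)\le\Phi_n(i)<h_{\eta_n}(i)$, so her
moves satisfy (\ref{legal}). As (\ref{win}) holds, she wins. This is a
contradiction.

So let $s$ be a trace for which II has a winning strategy $\sigma$. We write
$g_\varepsilon$ for $g^s_\varepsilon$, and construct ordinals
$\varepsilon_0<\varepsilon_1<\cdots<\kappa_s$, starting with
$\varepsilon_0=0$. Given $\varepsilon_0,\dots,\varepsilon_n$, consider the
positions after $n+1$ rounds in which I has played the functions
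$g_{\varepsilon_0},\dots,g_{\varepsilon_n}$ together with any
$k_0<\cdots<k_n$, and II has followed $\sigma$. There are only countably many
of them. For $i\in B_s$ let $d_n(i)<\lambda_i$ be the supremum of all the
$\beta_i$ that occur in these positions. Choose
$\varepsilon_{n+1}>\varepsilon_n$ so that $d_n<_sg_{\varepsilon_{n+1}}$.

Let $\varepsilon^*=\sup_n\varepsilon_n<\kappa_s$, and let
$$A_n=\{i\in B_s\mid d_m(i)<g_{\varepsilon^*}(i)\hbox{ for all }m\le n\}.$$
Then $B_s-A_n\in J_s$. By Lemma \ref{fan} there is an $X\subset B_s$, not in
$J_s$, such that $X-A_n$ is finite for all $n$. Choose $0<k_0<k_1<\cdots$ in
$a_s$, cofinal in $a_s$, so that $X-A_{n+1}\subset k_n$ for all $n$. Let I
play $g_{\varepsilon_n}$ and $k_n$ against $\sigma$. Let $x\in C_F$ be the
resulting set, and let $u=x\cap\lambda$. By (\ref{win}), $x\cap\rho=s$.

If $i\in X$ and $i\ge k_0$, then $k_{n-1}\le i<k_n$ for some $n\ge1$. Hence
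$i\in A_n$, and
$$\chi_u(i)\le\beta_i\le d_n(i)<g_{\varepsilon^*}(i).$$
Since $X-k_0\notin J_s$, it follows that $g_\varepsilon<_s\chi_u$ fails for
every $\varepsilon\ge\varepsilon^*$. So if $g_\varepsilon<_s\chi_u$, then
$\varepsilon<\varepsilon_n$ for some $n$, and by (\ref{legal}),
$g_\varepsilon<_sg_{\varepsilon_n}<_sh_{\eta_n}$. Since $\eta_n\in x$, the
set $x$ is tight.
\end{proof}

\section{The forcing}

We now destroy the stationary set $T$ by a forcing of size $\lambda$. The
forcing adds a continuous chain of countable subsets of $\lambda$, together
with a partial function $t$ that agrees with each $h_\eta$ on many blocks.
At the limit stages we require that $t$ be small.

\begin{definition}
A {\sl node} is a pair $(u,t)$, where $u$ is a countable subset of $\lambda$
and $t$ is a function such that $\dom(t)\subset u\cap\theta$ and
$t(i)\in u\cap\lambda_i$ for all $i\in\dom(t)$. The node is {\sl admissible}
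if either $s=u\cap\rho$ is not a trace, or it is a trace and

(i) $\dom(t)-B_s$ is bounded in $a_s$, and

(ii) $t<_sg^s_\varepsilon<_s\chi_u$ for some $\varepsilon<\kappa_s$.
\end{definition}

For a countable $u\subset\lambda$, let $\ell(u)$ be the least $i<\theta$
such that $u\cap\theta\subset i$ and $u\subset\mu_i$. It exists because
$\theta$ is uncountable and regular.

\begin{definition}\label{forcing}
The conditions of $P$ are the sequences
$p=\langle(u_\xi,t_\xi)\mid\xi\le\tau\rangle$ of nodes, $\tau<\omega_1$,
such that

(a) if $\xi<\zeta\le\tau$, then $u_\xi\subset u_\zeta$,
$t_\xi\subset t_\zeta$, and $i\ge\ell(u_\xi)$ for all
$i\in\dom(t_\zeta)-\dom(t_\xi)$;

(b) if $\zeta\le\tau$ is a limit ordinal, then
$u_\zeta=\bigcup_{\xi<\zeta}u_\xi$, $t_\zeta=\bigcup_{\xi<\zeta}t_\xi$, and
$(u_\zeta,t_\zeta)$ is admissible.

\noindent A stronger condition is an end--extension. We let $(u^p,t^p)$
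denote the last node of $p$, and let $\ell(p)=\ell(u^p)$.
\end{definition}

For each $i<\theta$,
\begin{equation}\label{count}
|\{p\in P\mid\ell(p)\le i\}|\le\mu_i^{\aleph_0}<\lambda_i,
\end{equation}
and so $|P|=\lambda$.

A condition $p$ can be extended by any node $(u,t)$ such that
$u\supset u^p$, $t\supset t^p$ and $\dom(t)-\dom(t^p)$ is disjoint from
$\ell(p)$. In particular, the set $\{p\mid\beta\in u^p\}$ is dense for every
$\beta<\lambda$. For $\ell(p)\le i<\theta$, we let $p+i$ be the extension of
$p$ by the node $(u^p\cup\{i\},t^p)$. Then $\ell(p+i)=i+1$. The last node of
$p+i$ is admissible, as $i$ is the largest element of
$(u^p\cup\{i\})\cap\theta$. We may therefore repeat this node any countable
number of times, and so every condition has extensions of arbitrarily large
countable length.

\begin{lemma}\label{meet}
Let $\mathcal D$ be a family of fewer than $\nu$ dense subsets of $P$, and
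let $\Theta$ be a sufficiently large regular cardinal. For club many
countable $M\prec H_\Theta$ the following holds: every $p\in P\cap M$ has an
extension $q$ that extends some element of $D\cap M$ for each
$D\in\mathcal D\cap M$.
\end{lemma}

\begin{proof}
As $\lambda<\nu$, we may assume that $\mathcal D$ contains the sets
$\{p\mid\beta\in u^p\}$ for all $\beta<\lambda$. For each $D\in\mathcal D$
choose a function $\sigma_D:P\to D$ such that $\sigma_D(p)\le p$ for all
$p$, and let
$$H_D(i)=\sup\{t^{\sigma_D(p)}(i)\mid p\in P,\ \ell(p)\le i\}.$$
By (\ref{count}), $H_D(i)<\lambda_i$. Since $|\mathcal D|<\nu$, there are a
function $H\in\prod_{i<\theta}\lambda_i$ and ordinals $i_D<\theta$ such that
$H_D(i)<H(i)$ for all $i\ge i_D$. Let $H^*$ be as in Lemma \ref{star}.

Let $M\prec H_\Theta$ be countable and contain $P$, $\mathcal D$, $H^*$, the
sequences $\langle\lambda_i\mid i<\theta\rangle$ and
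$\langle e_\gamma\mid\gamma<\rho\rangle$, and the function
$D\mapsto(\sigma_D,i_D)$. Let $u=M\cap\lambda$ and $s=M\cap\rho$; then $s$
is a trace. Let $\{D_n\mid n<\omega\}$ enumerate $\mathcal D\cap M$.
Starting with $p_0=p$, we construct conditions $p_0>p_1>\cdots$ in $M$ such
that $p_{n+1}\in D_n$ and
\begin{equation}\label{small}
k\in B_s\hbox{ and }t^{p_{n+1}}(k)<H(k)\quad
\hbox{for all }k\in\dom(t^{p_{n+1}})-\dom(t^{p_n}).
\end{equation}

Given $p_n$, let $j=\max(\ell(p_n),i_{D_n})$. For $j\le i<\theta$ let
$$r_i=\sigma_{D_n}(p_n+i),\qquad
e(i)=\{i\}\cup\bigl(\dom(t^{r_i})-\dom(t^{p_n})\bigr),$$
and for $i<j$ let $e(i)=\{i\}$. By Definition \ref{forcing}(a), every
$k\in\dom(t^{r_i})-\dom(t^{p_n})$ satisfies $k\ge\ell(p_n+i)=i+1$. Thus $e$
is a block sequence. It belongs to $M$, and so $e=e_\gamma$ for some
$\gamma\in s$. Since $B_s$ is $s$--thick, there is an $i\in a_s$ with
$i\ge j$ and $e(i)\subset B_s$. Let $p_{n+1}=r_i$. If
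$k\in\dom(t^{r_i})-\dom(t^{p_n})$, then $k\ge\ell(p_n+i)$ and
$k\ge i_{D_n}$, and hence $t^{r_i}(k)\le H_{D_n}(k)<H(k)$. This gives
(\ref{small}).

The union of the $p_n$ is a sequence of nodes of limit length. We have
$\bigcup_nu^{p_n}=u$, because each $p_n$ is in $M$ and each $\beta\in u$
belongs to some $u^{p_n}$. Let $t=\bigcup_nt^{p_n}$. The set $\dom(t^p)$ is
bounded in $a_s$. Outside this set, (\ref{small}) shows that $\dom(t)$ is
included in $B_s$ and that $t$ is below $H$. By Lemma \ref{star}, the node
$(u,t)$ is admissible. So we may add $(u,t)$ as the last node, and obtain a
condition $q$ that extends every $p_n$.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality
that carries a scale of length $\nu$. There is a forcing $P$ of size
$\lambda$ such that

(a) $P$ adds no new countable sequences of ordinals;

(b) $P$ is proper at every uncountable cardinal $\mu<\nu$;

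(c) $P$ is not proper at $\nu$.
\end{theorem}

\begin{proof}
Let $P$ be the forcing of Definition \ref{forcing}.

(a) Apply Lemma \ref{meet} to the countably many dense sets that decide the
terms of a given name for a sequence.

(b) Let $S\subset[\mu]^\omega$ be stationary, let $p\in P$, and let $\dot F$
be a name for a function from $\mu^{<\omega}$ to $\mu$. For
$w\in\mu^{<\omega}$ let $D_w$ be the set of conditions that decide
$\dot F(w)$. Apply Lemma \ref{meet} to the family of all $D_w$, and choose
$M$ in the resulting club so that $p,\dot F\in M$ and $M\cap\mu\in S$. The
condition $q$ given by the lemma decides $\dot F(w)$ to be an element of $M$
for every $w\in(M\cap\mu)^{<\omega}$. Hence $q$ forces that $M\cap\mu$ is
closed under $\dot F$.

(c) By Theorem \ref{stat}, it suffices to show that $T$ is nonstationary in
every generic extension $V[G]$. The union of $G$ is a sequence
$\langle(u_\xi,t_\xi)\mid\xi<\omega_1\rangle$ with
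$\bigcup_\xi u_\xi=\lambda$. Since $\omega_1$ is preserved, the sets
$u_\delta$ with $\delta$ a limit ordinal form a club in $[\lambda]^\omega$.
Let $t_G=\bigcup_\xi t_\xi$.

For all $\eta<\nu$, $\gamma<\rho$ and $j<\theta$ there is some $i<\theta$
such that
\begin{equation}\label{hit}
i\ge j\quad\hbox{and}\quad h_\eta\restriction e_\gamma(i)\subset t_G.
\end{equation}
Indeed, given $p$, we can take $i\ge\max(j,\ell(p))$ and extend $p$ by the
node
$$\bigl(u^p\cup e_\gamma(i)\cup\{h_\eta(k)\mid k\in e_\gamma(i)\},\
t^p\cup(h_\eta\restriction e_\gamma(i))\bigr).$$
In $V[G]$, let $C$ be the set of all $x\in[\nu]^\omega$ such that
$x\cap\lambda=u_\delta$ for some limit ordinal $\delta$, and such that for
all $\eta\in x$, $\gamma\in x\cap\rho$ and $j\in x\cap\theta$, some
$i\in x\cap\theta$ satisfies (\ref{hit}). This set is a club, and we claim
that it is disjoint from $T$.

Suppose that $x\in C$ is tight. Let $s=x\cap\rho$, and let
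$x\cap\lambda=u_\delta$ where $\delta$ is a limit ordinal. As
$a_s\subset\ell(u_\delta)$, Definition \ref{forcing}(a) shows that
$t_G\restriction a_s=t_\delta$. The node $(u_\delta,t_\delta)$ is admissible
and $s$ is a trace, so there is an $\varepsilon$ with
$t_\delta<_sg^s_\varepsilon<_s\chi_{u_\delta}$. Since $x$ is tight, there is
an $\eta\in x$ with $g^s_\varepsilon<_sh_\eta$. Consider the set
$$E=\{k\in\dom(t_\delta)\mid t_\delta(k)=h_\eta(k)\},$$
which belongs to $V$. We have $E\cap B_s\in J_s$ because
$t_\delta<_sh_\eta$, and $E-B_s$ is bounded in $a_s$ by admissibility. Hence
$E\in J_s$.

On the other hand, let $\gamma\in s$ and $j\in a_s$. Since $x\in C$, some
$i\in a_s$ satisfies (\ref{hit}). As $s$ is a trace,
$e_\gamma(i)\subset a_s$, and so $e_\gamma(i)\subset E$. Thus $E$ is
$s$--thick. But $J_s$ contains no $s$--thick set.
\end{proof}

Since there is always a scale of length $\lambda^+$, we have answered
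(\ref{Q}):

\begin{corollary}\label{answer}
For every singular strong limit cardinal $\lambda$ of uncountable cofinality
there is a forcing of size $\lambda$ that is proper at $\lambda$ and not at
$\lambda^+$. In particular, there is such a forcing of size
$\beth_{\omega_1}$.
\end{corollary}

If $\lambda$ is a singular strong limit cardinal of uncountable cofinality,
then $\mathrm{pp}(\lambda)=2^\lambda$, and every successor cardinal $\nu$
with $\lambda<\nu\le2^\lambda$ is the length of a scale in $\lambda$ (Shelah
\cite[VIII.1.6 and IX.5.9]{ShC}). It follows that the bound $2^{|P|}$ is
optimal at every such cardinal.

\begin{corollary}
If $\lambda$ is a singular strong limit cardinal of uncountable cofinality
and $\lambda\le\mu<2^\lambda$, then there is a forcing of size $\lambda$
that is proper at $\mu$ and not at $\mu^+$.
\end{corollary}

The theorem of \cite{FMSh} quoted in the introduction has a natural analog
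at every cardinal. Call $P$ $\lambda$--{\sl semiproper} if for club many
countable $M\prec H_\Theta$, every $p\in P\cap M$ has an extension that
forces $\dot\alpha\in M$ for each name $\dot\alpha\in M$ for an ordinal less
than $\lambda$. A $\lambda$--semiproper forcing of size $\lambda$ is proper,
since the element of an antichain that lies in the generic filter is coded
by such a name. Hence the analog is refutable:

\begin{corollary}
If $\lambda$ is a singular strong limit cardinal of uncountable cofinality,
then some forcing preserves all stationary subsets of $[\lambda]^\omega$ and
is not $\lambda$--semiproper.
\end{corollary}

\section{Forcings of other sizes}

In this section we show that Corollary \ref{answer} fails for the other
kinds of cardinals in Fig.~1.1. Whenever $P$ has size $\lambda$, we assume
that its conditions are the ordinals less than $\lambda$.

\begin{theorem}\label{cofomega}
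Let $\lambda$ be an uncountable strong limit cardinal of cofinality
$\omega$. Every forcing of size $\lambda$ that is proper at $\lambda$ is
proper.
\end{theorem}

\begin{proof}
Let $\langle\lambda_n\mid n<\omega\rangle$ be cofinal in $\lambda$, and
assume that $P$ is not proper. By (\ref{char}), $S(H_{\lambda^+},p)$ is
stationary for some $p$. Let $M\prec H_{\lambda^+}$ be a member of this set
that contains every $\lambda_n$. Each antichain $A\in M$ is the union of the
antichains $A\cap\lambda_n$, and these belong to $M\cap H_\lambda$. So a
condition that is generic for $M\cap H_\lambda$ is generic for $M$, and
therefore $M\cap H_\lambda\in S(H_\lambda,p)$. It follows that
$S(H_\lambda,p)$ is stationary. As $|H_\lambda|=\lambda$, Lemma \ref{local}
shows that $P$ is not proper at $\lambda$.
\end{proof}

For regular cardinals we use the reflection argument of \cite{FMSh}.

\begin{lemma}\label{collapse}
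Let $\lambda$ be a regular uncountable cardinal, let $\kappa>\lambda$ be
measurable, and let $G$ be generic for the L\'evy collapse
$\Col(\lambda,<\kappa)$. In $V[G]$, every forcing of size $\lambda$ that is
proper at $\lambda$ is proper.
\end{lemma}

\begin{proof}
Let $j:V\to N$ be the ultrapower by a measure on $\kappa$. In a further
generic extension, $j$ extends to an elementary embedding
$j:V[G]\to N[G][G']$, where $G'$ is generic over $N[G]$ for a countably
closed forcing that collapses $\kappa$ to $\lambda$. Let
$K=H_{\lambda^+}^{V[G]}=H_{\lambda^+}^{N[G]}$.

Assume that $P\in V[G]$ has size $\lambda$ and is not proper. For some $p$,
the set $S(K,p)$ is stationary in $V[G]$. It belongs to $N[G]$ and is
stationary there. Countably closed forcing is proper and adds no countable
subsets of $K$, so $S(K,p)$ is unchanged and still stationary in $N[G][G']$.
In that model $|K|=\lambda$, and so by Lemma \ref{local}, $P$ is not proper
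at $\lambda$. Since $j(P)=P$ and $j(\lambda)=\lambda$, the same is true in
$V[G]$.
\end{proof}

\begin{theorem}
If there are uncountably many measurable cardinals, then in some generic
extension every uncountable forcing $P$ of size less than $\beth_{\omega_1}$
that is proper at $|P|$ is proper.
\end{theorem}

\begin{proof}
Let $\langle\kappa_\alpha\mid\alpha<\omega_1\rangle$ be an increasing
sequence of measurable cardinals. We iterate with full support the collapses
$\Col(\nu_\alpha,<\kappa_\alpha)$, $\alpha<\omega_1$. Here $\nu_\alpha$ is
the least regular uncountable cardinal
$\ge\sup_{\beta<\alpha}\kappa_\beta$ in the model $V_\alpha^*$ obtained from
the first $\alpha$ steps. Let $W$ be the final model.

The first $\alpha$ steps have size less than $\kappa_\alpha$, so
$\kappa_\alpha$ is measurable in $V_\alpha^*$. In $V_{\alpha+1}^*$ we have
$2^{\nu_\alpha}=\nu_\alpha^+=\kappa_\alpha=\nu_{\alpha+1}$, and the rest of
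the iteration is closed under descending sequences of length less than
$\kappa_\alpha$. Hence $V_{\alpha+1}^*$ and $W$ have the same
$H_{\nu_\alpha^+}$. It follows that in $W$,
$\beth_{\omega_1}=\sup_\alpha\kappa_\alpha$, and that every uncountable
cardinal below it is either some $\nu_\alpha$ or a strong limit cardinal of
cofinality $\omega$. Theorem \ref{cofomega} applies to cardinals of the
second kind.

So let $P\in W$ have size $\lambda=\nu_\alpha$ and be proper at $\lambda$.
Then $P\in V_{\alpha+1}^*$. This model has the same functions
$\lambda^{<\omega}\to\lambda$ as $W$, so its stationary subsets of
$[\lambda]^\omega$ are stationary in $W$. Hence $P$ is proper at $\lambda$ in
$V_{\alpha+1}^*$, and by Lemma \ref{collapse} it is proper there. Thus each
$S(H_{\lambda^+},p)$ is nonstationary in $V_{\alpha+1}^*$. These sets are the
same in $W$, where they remain nonstationary. By (\ref{char}), $P$ is proper
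in $W$.
\end{proof}

\end{document}
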